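\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{construction}{Construction}

\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\cS}{\mathcal S}
\newcommand{\cK}{\mathcal K}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\sm}{\smallsetminus}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\dist}{dist}

\title{The number of triangulated spheres in high dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Nevo, Santos and Wilson constructed $2^{(c_k-o(1))n^k}$ triangulations of the $(2k-1)$-sphere with $n$ vertices, for an explicit constant $c_k$. For every $k\ge3$ we multiply their constant by $k^k/k!$, and we prove an upper bound that comes close to the new value in high dimension.

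Let $F$ be the maximum number of facets of a $d$-sphere with $n$ vertices, and let $d$ and $n/d$ tend to infinity. The number of shellable $d$-spheres with $n$ vertices is $2^{(2+o(1))F/d}$ for even $d$, and lies between $2^{(4/e-o(1))F/d}$ and $2^{(2+o(1))F/d}$ for odd $d$. The same holds for the number of all simplicial $d$-spheres if $n\le 2^{d^{1/4}}$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $s_d(n)$ be the number of simplicial $d$-spheres on $n$ labeled vertices, and $\sh_d(n)$ the number of shellable ones. By Stanley's upper bound theorem~\cite{Stanley} such a sphere has at most $F=F_d(n)$ facets, where
\[
F_{2k-1}(n)=\frac{n}{n-k}\binom{n-k}{k},\qquad F_{2k-2}(n)=2\binom{n-k}{k-1}.
\]
Kalai~\cite{Kalai} deduced that $\log s_d(n)=O(dF\log n)$. (Logarithms are in base $2$.) For fixed even $d$ his squeezed spheres give $\log s_d(n)=\Omega(F)$. In odd dimension, after work of Pfeifle and Ziegler~\cite{PZ} on $3$-spheres, this order was reached by Nevo, Santos and Wilson~\cite{NSW}. For fixed $k\ge3$ they proved
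\begin{equation}\label{eq:NSW}
\log s_{2k-1}(n)\ge\left(\frac{2(k+2)^{k-1}}{k^k(k+3)^k}-o(1)\right)n^k,
\end{equation}
and for $k=2$ they obtained the constant $4/25$. Lee~\cite{Lee} and Yang~\cite{Yang} showed that the squeezed spheres and the spheres behind \eqref{eq:NSW}, respectively, are shellable. Together with the bound $2^{d^2N}$ of Benedetti and Ziegler~\cite{BZ} on the types of shellable $d$-spheres with $N$ facets, this gives $\log\sh_d(n)=\Theta(F)$ for fixed $d\ge3$.

Two gaps separate these lower bounds from Kalai's upper bound. One is the factor $\log n$; see~\cite[Section 3]{NZsurvey}. The other is the dependence on $d$, which in odd dimension is exponential, even for shellable spheres. We first improve \eqref{eq:NSW} by the factor $k^k/k!$.

\begin{theorem}[Corollary~\ref{cor:lower}]\label{t:lower}
For fixed $k\ge2$ and $n\to\infty$,
\[
\log s_{2k-1}(n)\ge\log \sh_{2k-1}(n)\ge\left(\frac{2(k+2)^{k-1}}{k!\,(k+3)^k}-o(1)\right)n^k .
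\]
\end{theorem}

Our main result is an upper bound. It shows that, for shellable spheres and large $k$, this constant is within a factor $e/2+o(1)$ of the truth. In even dimension the upper and lower bounds agree.

\begin{theorem}[Corollary~\ref{cor:lower}, Theorem~\ref{thm:sharp}]\label{t:main}
Let $d\to\infty$ and $n/d\to\infty$. Then
\[
\log\sh_d(n)=(2+o(1))\frac Fd\quad\text{for even $d$},
\]
\[
\Bigl(\frac4e-o(1)\Bigr)\frac Fd\le\log\sh_d(n)\le(2+o(1))\frac Fd\quad\text{for odd $d$}.
\]
If moreover $n\le2^{d^{1/4}}$, the same estimates hold for $\log s_d(n)$.
\end{theorem}

So in this range of $n$ there is no factor $\log n$, even when non-PL spheres are counted. If we give up the constant, $n$ may be both smaller and larger:

\begin{theorem}[Corollaries~\ref{cor:lower} and~\ref{cor:crude}]\label{t:order}
There are absolute constants $c,C>0$ such that, for all large $d$ and all $n\ge\frac32(d+1)$,
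\[
c\,\frac Fd\le\log\sh_d(n)\le C\,\frac Fd,\qquad
\log s_d(n)\le C\Bigl(1+\frac{\log n}{d^{1/4}}\Bigr)\frac Fd .
\]
\end{theorem}

Kalai~\cite{Kalai} also considered the total $s(n)=\sum_d s_d(n)$ and showed that $\log s(n)=\varphi^{n+o(n)}$, where $\varphi$ is the golden ratio. We get the exact order.

\begin{corollary}[Corollary~\ref{cor:total}]
$\log s(n)=\Theta(\varphi^n n^{-3/2})$.
\end{corollary}

Since $\log n!$ is negligible in all these statements, they hold for combinatorial types too.

The lower bounds use the method of~\cite{NSW}: carve holes in a sphere and fill them with cones, so that many bistellar flips become independent. In~\cite{NSW} this is done in the cyclic polytope for $k=2$, and in a join of paths for $k\ge3$. In Section~\ref{sec:lower} we do it in the cyclic polytope for all $k$.

The number $2F/d$ is what one gets when the facets are partitioned into groups of about $d/2$, each of which can be flipped or not. The upper bound shows that all other choices contribute only $o(F/d)$ bits. Its steps, carried out in Sections~\ref{sec:upper} and~\ref{sec:sharp}, are:
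\begin{itemize}
\item A random sample containing a fraction $\epsilon/d$ of the facets can be described with about $\epsilon\log(1/\epsilon)F/d$ bits.
\item A description of the sphere with $o(F)$ wrong facets can be corrected with $o(F/d)$ bits.
\item The sample determines most of the sphere, except for the states of certain flips.
\item These states can be described with one bit per $d/2$ facets.
\end{itemize}
A model for this is Kleitman's solution of Dedekind's problem~\cite{Kleitman} and its entropy proof by Kahn~\cite{Kahn}; that problem amounts to counting Bier spheres~\cite{BPSZ}. The idea of confining an object by means of a small sample of it goes back to Kleitman and Winston~\cite{KW}.

We leave two questions open. One is whether $4/e$ can be replaced by $2$ in Theorem~\ref{t:main}. The other is whether $\log s_d(n)=O(F)$ for \emph{fixed} $d$ and $n\to\infty$. In that regime Theorem~\ref{t:order} divides the coefficient of $F\log n$ in Kalai's bound by about $d^{9/4}$, but does not remove the term.

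\section{Preliminaries}

We refer to~\cite{Ziegler} for polytopes, to~\cite{DRS} for regular subdivisions and to~\cite{StanleyBook} for face rings. Throughout, $D=d+1$. A pure complex is identified with its set of facets. We write $\sigma+v$ and $\sigma-v$ for adding and deleting a vertex. A \emph{ridge} is a face of codimension one. Two facets are \emph{neighbors} if they share a ridge, and this defines the \emph{dual graph}.

Links in a sphere are homology spheres. In particular, links of dimension two are $2$-spheres, and a link that contains a sphere of its own dimension equals that sphere.

An ordering of the facets is a \emph{shelling} if, for each facet $\sigma$, the faces of $\sigma$ that lie in no earlier facet have a unique minimal element $\res(\sigma)$. We use three standard facts (see~\cite{DK} and~\cite[Lecture 8]{Ziegler}):
\begin{itemize}
\item A shellable complex in which every ridge lies in exactly two facets is a PL sphere.
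\item The reverse of a shelling of a sphere is a shelling, with minimal new faces $\sigma\sm\res(\sigma)$.
\item If two shellable balls $L,U$ intersect exactly in their common boundary, then a shelling of $L$ followed by a reversed shelling of $U$ is a shelling of $L\cup U$.
\end{itemize}

Let $N(\alpha)=\sum_{i\le\alpha D}\binom ni$. For large $D$ we have
\begin{align}
D^{11}N(1/5)&\le F &&\text{if } n\ge 3D/2, \label{eq:small1}\\
n^{10}N(\alpha)&\le F &&\text{if $\alpha<1/2$ is fixed and $n/D$ is large}. \label{eq:small2}
\end{align}
Indeed, with $k=\lfloor D/2\rfloor$ we have $F\ge\binom{n-D+k}{k}$. The ratio of this binomial coefficient to $N(1/5)$ increases with $n$, and for $n=\lceil3D/2\rceil$ it is at least $2^{D-o(D)}/2^{0.9D}$. For \eqref{eq:small2} use $F\ge(1-D/n)^k\binom nk$ and $N(\alpha)\le2(D/n)^{k-\alpha D}\binom nk$.

We denote entropy by $H$. A \emph{$t$-sample} is a random family that contains each $D$-subset of $[n]$ independently with probability $t$. If $Y\subseteq A$ are random finite sets with $\E|Y|\le y$ and $\E|A|\le My$, where $M\ge1$, then
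\begin{equation}\label{eq:subset}
H(Y\mid A)\le y\log(eM).
\end{equation}
This follows from subadditivity, since a bit with mean $p$ has entropy at most $p\log M+\log(1+1/M)$.

\section{Many spheres in the cyclic polytope}\label{sec:lower}

\subsection{A circle of triangulations}

Let $k\ge2$ and $m\ge2k+2$. Identify $v\in\Z_m$ with the angle $2\pi v/m$, and realize the cyclic polytopes $C(m,2k)$ and $\Pi=C(m,2k-2)$ on the trigonometric moment curve. Affine functions on them are then trigonometric polynomials of degree at most $k$ and $k-1$, respectively.

The facets of $C(m,2k)$ are the unions $T$ of $k$ disjoint pairs $\{x_i,x_i+1\}$. We call them \emph{bricks}, and call $\sum x_i\in\Z_m$ the \emph{level} of $T$. Put $\underline T=\{x_1,\dots,x_k\}$ and $\overline T=T\sm\underline T$.

Any $2k$ vertices of $\Pi$ form a circuit whose two parts alternate around the circle. Hence a brick, seen in $\Pi$, has two triangulations: $T^-$, whose simplices contain $\underline T$, and $T^+$, whose simplices contain $\overline T$. Call a set of vertices \emph{inner} if it is not a proper face of $\Pi$. An inner set contains one part of a circuit, so it contains $k$ pairwise non-consecutive vertices.

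For $t\in\mathbb R/m\Z$ let $\cS_t$ be the regular subdivision of $\Pi$ given by the heights
\[
\omega_t(\theta)=(-1)^k\cos\bigl(k\theta-2\pi(t+k/2)/m\bigr).
\]
For integer $t$, a \emph{page of level $t$} is a triangulation refining $\cS_t$ without new vertices. Pages are closely related to the slices of Oppermann and Thomas~\cite{OT}, and the region between two pages is a cyclic analogue of the relative squeezed balls of Novik and Zheng~\cite{NZ}.

\begin{lemma}\label{lem:pages}
\leavevmode
\begin{enumerate}
\item The cells of $\cS_t$ that are not simplices are the bricks of level $t$.
\item If $k$ pairwise non-consecutive vertices with sum $s$ lie in a cell of $\cS_t$, then $t\in[s-k,s]$. In particular, if $t$ and $t'$ are at cyclic distance more than $k$, no inner set lies in cells of both $\cS_t$ and $\cS_{t'}$.
\item The page of level $t$ that uses $T^-$ in every brick is $\cS_{t-1/2}$. The one that uses $T^+$ in every brick is $\cS_{t+1/2}$.
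\item Every page is shellable.
\end{enumerate}
\end{lemma}

\begin{proof}
The facet inequality of a brick $T$ of level $\ell$ is $f_T\ge0$, where
\[
f_T(\theta)=\prod_{i=1}^k\Bigl(\cos\frac\pi m-\cos\bigl(\theta-2\pi(x_i+\tfrac12)/m\bigr)\Bigr).
\]
The part of degree $k$ of $f_T$ is $2^{1-k}\omega_\ell$. A cell of $\cS_t$ is the zero set of a function $f=\omega_t+(\text{terms of lower degree})$ that is nonnegative on $\Z_m$. By Farkas' lemma, $f$ is a nonnegative combination of the $f_T$ for which $T$ contains the cell. A cell that is not a simplex has at least $2k$ vertices, so (1) follows.

For (2), a brick containing the $k$ given vertices has one of them in each pair. Its level is therefore in $[s-k,s]$. This arc is shorter than half the circle, so it also contains $t$.

By (1), $\cS_t$ is a fixed triangulation while $t$ moves between two consecutive integers. Hence $\cS_{t\pm1/2}$ refines $\cS_t$ for integer $t$. By (2), if $T$ has level $t$ then $\overline T$ is not a face of $\cS_{t-1/2}$ and $\underline T$ is not a face of $\cS_{t+1/2}$. This proves (3).

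Part (4) is a special case of a result of Rambau~\cite{Rambau}; here is a direct argument. Take a generic point $p\in\Pi$. Order the cells of $\cS_t$ by decreasing value at $p$ of the affine function that interpolates the heights on the cell. Order the simplices inside each brick in the same way, using heights that induce $T^\pm$. Of two adjacent simplices, the one on the side of $p$ now comes first. Among the simplices containing a given face, exactly one is not separated from $p$ by any of its facets through that face. Each of the others has an earlier neighbor containing the face. So the order is a shelling.
\end{proof}

\subsection{Many spheres of even and odd dimension}

\begin{theorem}\label{thm:even}
For $n\ge2k+2$,
\[
\log\sh_{2k-2}(n)\ge\frac2nF_{2k-1}(n)=\frac{n-2k+1}{n-k}\cdot\frac{F_{2k-2}(n)}k .
\]
\end{theorem}

\begin{proof}
Let $m=n$. By Lemma~\ref{lem:pages}, a page of level $t$ and a page of level $t+k+1$ form a shellable sphere, from which both pages can be recovered. For some $t$ these two levels contain at least a fraction $2/n$ of all bricks.
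\end{proof}

\begin{construction}\label{cons:odd}
Let $q\ge2$ and take integers $t_1<\dots<t_{q+1}=t_1+m$ with $t_{j+1}-t_j\ge k+2$. Call the levels $t_j-1$ and $t_j$ \emph{free}, and let $\cK$ be any set of bricks of free levels. For $j\in\Z_q$:
\begin{itemize}
\item $L_j$ is the page of level $t_j$ that uses $T^+$ exactly for $T\in\cK$.
\item $U_j$ is the page of level $t_{j+1}-1$ that uses $T^-$ exactly for $T\in\cK$.
\end{itemize}
Take new vertices $o_1,\dots,o_q$, regard each brick as a $(2k-1)$-simplex, and let
\[
X(\cK)=\cK\ \cup\ \bigcup_{j=1}^q o_j*(L_j\cup U_j).
\]
\end{construction}

\begin{theorem}\label{thm:odd}
$X(\cK)$ is a shellable $(2k-1)$-sphere. Hence, if $q=\lfloor n/(k+3)\rfloor\ge2$,
\[
\log\sh_{2k-1}(n)\ge\frac{2q}{n-q}\,F_{2k-1}(n-q).
\]
\end{theorem}

\begin{proof}
Let \emph{sector $j$} consist of $U_{j-1}$, $L_j$ and the bricks of $\cK$ of levels $t_j-1$ and $t_j$. By Lemma~\ref{lem:pages}(2), different sectors have no inner face in common. In particular each $L_j\cup U_j$ is a sphere. We fix a shelling of it that starts with $L_j$.

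By Lemma~\ref{lem:pages}(3) we pass from $U_{j-1}$ to $L_j$ by changing $T^-$ to $T^+$ in the bricks of sector $j$, first in those of level $t_j-1$ and then in those of level $t_j$. The faces of $T$ that are not in $T^-$ are those containing $\overline T$. They do not occur earlier in this process. Indeed, $\overline T$ lies in no cell of the previous level by Lemma~\ref{lem:pages}(2), and in no other cell of its own level because its convex hull meets the interior of $T$. The symmetric statement holds for $\underline T$ in the reverse process.

So a ridge that avoids all the $o_j$ belongs to one sector, where it appears once and disappears once. It therefore lies in exactly two facets. So does a ridge containing $o_j$, because $L_j\cup U_j$ is a sphere.

Now list the cone at $o_1$, the bricks of sector $2$, the cone at $o_2$, and so on up to the bricks of sector $q$. Then list the bricks of sector $1$ in reverse, and finally the cone at $o_q$. The minimal new face of a brick $T$ is $\overline T$, or $\underline T$ in sector $1$. The minimal new face of $o_j*\sigma$ is $\res(\sigma)+o_j$ if the bricks of the sector of $\sigma$ come before the cone at $o_j$, and $\res(\sigma)$ otherwise. Thus $X(\cK)$ is a shellable sphere.

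Finally let $m=n-q\ge q(k+2)$. After a suitable rotation of the $t_j$, the free levels contain at least a fraction $2q/m$ of all bricks.
\end{proof}

\begin{corollary}\label{cor:lower}
The lower bounds in Theorems~\ref{t:lower}, \ref{t:main} and~\ref{t:order} hold.
\end{corollary}

\begin{proof}
For even $d$ use Theorem~\ref{thm:even}. For fixed $k$, Theorem~\ref{thm:odd} gives Theorem~\ref{t:lower}, since $F_{2k-1}(m)\sim m^k/k!$. In general,
\[
\frac{F_{2k-1}(n-q)}{F_{2k-1}(n)}=\frac{(n-q)(n-k)}{n(n-q-k)}\prod_{i=0}^{k-1}\Bigl(1-\frac{q}{n-k-i}\Bigr).
\]
This is at least $(1-3/k)^k$ if $n\ge3k$ and $k$ is large. It tends to $1/e$ if $k$ and $n/k$ tend to infinity.
\end{proof}

\section{Describing a sphere by a sample of its facets}\label{sec:upper}

From now on $D$ is large and $n\ge3D/2$. The letters $C$ and $c$ denote positive absolute constants, which may change from line to line. We treat two classes of $d$-spheres on $[n]$ together: all spheres, for which we set $\Lambda=\log n$, and shellable spheres, for which we set $\Lambda=\log D$. Put
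\[
u=F/D,\qquad \epsilon_0=D^{-0.3},\qquad \kappa=\Lambda\epsilon_0\log^2D .
\]

\subsection{The neighborhood of a facet}

Let $X$ be a sphere. For a facet $\sigma$ and $a\in\sigma$, let $\sigma_a$ be the neighbor across $\sigma-a$. Say that $a,b\in\sigma$ are in the same \emph{class} if $\sigma_a\sm\sigma=\sigma_b\sm\sigma$. If they are in different classes, the facet $\sigma_{ab}=(\sigma_a)_b$ satisfies
\begin{equation}\label{eq:second}
\sigma_{ab}\cap\sigma=\sigma-a-b .
\end{equation}
Otherwise it would contain $a$, so it would equal $\sigma_b$ and contain the vertex $\sigma_a\sm\sigma$.

For a $(D+1)$-set $\Delta$ let $P(\Delta)=\{a\in\Delta:\Delta-a\in X\}$. The classes of $\sigma$ are the nonempty sets $P(\sigma+v)-v$. If $|P(\Delta)|\ge2$, the link of $\Delta\sm P(\Delta)$ contains the boundary of the simplex $P(\Delta)$, and hence equals it. So
\begin{equation}\label{eq:determined}
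\text{$\Delta$ is determined by $X$ and the face $\Delta\sm P(\Delta)$.}
\end{equation}

Call a facet \emph{balanced} if it splits into two unions of classes, each of size at least $D/5$. An unbalanced facet has a class of size more than $4D/5$. By \eqref{eq:determined} and \eqref{eq:small1}, there are at most $(D+1)N(1/5)\le F/D^9$ of them.

For any $D$-set $\sigma$, let $j(\sigma)$ be the number of ridges of $X$ contained in $\sigma$. For a family $S$ of $D$-sets, let $\langle S\rangle$ consist of the $D$-sets that intersect three members of $S$ in three different $(D-1)$-sets.

\begin{lemma}\label{lem:three}
We have $\sum_\sigma\binom{j(\sigma)}3\le CD^3F$. Hence $\E|\langle X\cap R\rangle|\le C(tD)^3F$ for a $t$-sample $R$.
\end{lemma}

\begin{proof}
Three ridges in $\sigma$ give a $3$-cycle in the link of their intersection. This link is a $2$-sphere. A planar graph always has a vertex of degree at most five, so the number of $3$-cycles in the link is at most ten times its number of triangles. All these links together have at most $\binom D3F$ triangles. The second claim follows because each ridge lies in two facets.
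\end{proof}

\subsection{Describing small families of facets}

The next lemma is the only place where the two classes of spheres are treated differently.

\begin{lemma}\label{lem:code}
There is a prefix-free code in which every family $Y$ of facets of a sphere in the class has length at most $C\Lambda\,(|Y|+FD^{-3/2})$.
\end{lemma}

\begin{proof}
Let $Y\subseteq X$. Put each facet of $X$ in a set $S$ independently with probability $D^{-3/2}$. By \eqref{eq:second}, a balanced facet is within distance two of $S$ in the dual graph, except with probability $e^{-c\sqrt D}$. Add to $S$ all facets that are farther away. For some outcome, $|S|\le2FD^{-3/2}$.

Since the dual graph is connected, $S\cup Y$ is connected by steps of length at most five. So it is visited by a walk of length at most $10|S\cup Y|$. We describe the first facet of the walk with $CD\log n$ bits. We describe each step, and whether it ends in $Y$, with $C\log n$ bits. This proves the lemma for $\Lambda=\log n$, and also for shellable spheres if $n\le D^2$.

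Now let $X$ have a shelling and let $n>D^2$. Put $\sigma^\uparrow=\sigma\sm\res(\sigma)$; this is the set of $a$ for which $\sigma_a$ comes after $\sigma$. Call a facet \emph{special} if it or one of its neighbors has $|\sigma^\uparrow|<0.45D$. The sets $\sigma^\uparrow$ are distinct, so by \eqref{eq:small2} listing all special facets takes at most $F/D^2$ bits.

Two facets $\tau,\tau'\ne\sigma$ are \emph{helpers} of $\sigma$ if $\sigma\subseteq\tau\cup\tau'$ and the face $\rho=\sigma\cap\tau\cap\tau'$ contains $\res(\sigma)$ and has at least $D-4$ vertices. Helpers come after $\sigma$, and any two later neighbors are helpers. Call $\sigma$ \emph{good} if $\sigma^\uparrow=P\sqcup Q$, where $|P|,|Q|\ge D/20$ and no class meets both $P$ and $Q$. In that case $\sigma_{ab}$ and $\sigma_{a'b'}$ are helpers whenever $a\ne a'$ lie in $P$ and $b\ne b'$ lie in $Q$.

Sample as before, and add two later neighbors of every good facet for which the sample has no pair of helpers. This gives a set $S_1$ of at most $2FD^{-3/2}$ facets that contains a pair of helpers for every good facet.

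Suppose $\sigma$ is neither good nor special. Then one class has more than $0.4D$ elements of $\sigma^\uparrow$. Let $\Delta\supset\sigma$ be the $(D+1)$-set of this class. Among the facets contained in $\Delta$, take the two that are followed by exactly $\lceil D/5\rceil$ and $\lceil D/5\rceil+1$ others. They are later neighbors of $\sigma$, and they are good. Adding them for every such $\sigma\in S_1\cup Y$, we get a set $S\supseteq Y$ with $|S|\le3|S_1\cup Y|$ in which every non-special member has a pair of helpers in $S$. Fix such pairs.

List $S$ in rounds, lexicographically within each round. Round $0$ consists of the special members, and we write them out in full. Round $i+1$ consists of the remaining members whose helpers are both in rounds at most $i$. For each non-special $\sigma\in S$ we attach to its helper $\tau$ a record that gives:
\begin{itemize}
\item the subset $\tau\sm\rho$ of $\tau$;
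\item the position $h$ of $\tau'$ among the listed facets that contain $\rho$;
\item the subset $\sigma\sm\rho$ of $(\tau\cup\tau')\sm\rho$.
\end{itemize}
For each member of $S$, in the order of the list, we write its records and whether it is in $Y$. The list can be decoded round by round. Indeed, round $i+1$ is given by the unused records attached to known facets for which at least $h$ known facets contain $\rho$.

Let $\deg\rho$ be the number of facets of $X$ containing $\rho$. A record takes $C(\log D+\log\deg\rho)$ bits. The faces $\rho$ are distinct, because $\sigma$ is the first facet containing its $\rho$. Hence $\sum\deg\rho\le D^4F$. Since $\log x\le6\log D+x/D^6$, the total length is at most $C(|S|\log D+F/D^2)$.
\end{proof}

From here on $X$ is uniformly random in its class, so that $H(X)$ is $\log s_d(n)$ or $\log\sh_d(n)$. Random subfamilies are much cheaper than Lemma~\ref{lem:code} suggests:

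\begin{lemma}\label{lem:sample}
Let $0<\epsilon\le1/2$. Let $Y\subseteq X$ be a random family and $R$ a $t$-sample independent of $(X,Y)$, with $tD\le1/\epsilon$ and $t\,\E|Y|\le\epsilon u$. Then
\[
H(Y\cap R\mid R)\le C\bigl(\epsilon\log(1/\epsilon)+\Lambda\epsilon_0\log D\bigr)u .
\]
\end{lemma}

\begin{proof}
Let $g(\epsilon)$ be the supremum of the left-hand side over all such $Y$ and $t$. If $\epsilon\le\epsilon_0$ then $g(\epsilon)\le C\Lambda\epsilon_0u$ by Lemma~\ref{lem:code}. For $\epsilon>\epsilon_0$ put $\delta=\max(\epsilon^2,\epsilon_0)$. We will show
\begin{equation}\label{eq:recursion}
g(\epsilon)\le2g(\delta)+C\epsilon\log(1/\epsilon)\,u .
\end{equation}
The lemma follows, since the recursion reaches $\epsilon_0$ after $r$ steps with $2^r\le\log D$, and $\sum_i4^i\epsilon^{2^i}\le C\epsilon$.

Take two more independent samples: $R_1$ of rate $\delta/D$, and $R_2$ of rate $t_2=\min(1,C_0/(\delta^4D))$, where $C_0$ is a large absolute constant. Let $A=\langle X\cap R_1\rangle\cap R_2$. Call a facet \emph{covered} if three of its neighbors lie in $A$.

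Fix $X$ and a balanced facet $\sigma=P\sqcup Q$. For $a\in P$ consider the event that $\sigma_a\in R_2$ and that $\sigma_{ab}\in R_1$ for at least three $b\in Q$. It implies $\sigma_a\in A$, and it has probability at least $c\delta^3t_2$. By \eqref{eq:second} these events are independent. The expected number of them that occur is at least $c\min(D^{0.1},C_0/\delta)$. So $\sigma$ is uncovered with probability at most $\delta$. Hence the family $Y'$ of uncovered members of $Y$ satisfies $t\,\E|Y'|\le\delta\epsilon u+F/D^9\le\delta u$.

Given $R$, $R_1$ and $R_2$, we describe $Y\cap R$ by four families:
\begin{enumerate}
\item The family $X\cap R_1$. It costs at most $g(\delta)$, and it determines $A$.
\item The family $Y'\cap R$. It costs at most $g(\delta)$, because $R$ is independent of $(X,Y')$.
\item A family $Z\subseteq A$ made of three neighbors of each covered member of $Y\cap R$. Here $\E|Z|\le3\epsilon u$, and $\E|A|\le Cu/\delta$ by Lemma~\ref{lem:three}.
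\item The covered members of $Y\cap R$, as a subset of $\langle Z\rangle\cap R$. Since $Z\subseteq X\cap R_2$, the latter family has expected size at most $C\delta^{-12}u/\epsilon$.
\end{enumerate}
As $\delta\ge\epsilon^2$, the last two cost at most $C\epsilon\log(1/\epsilon)u$ by \eqref{eq:subset}. This proves \eqref{eq:recursion}.
\end{proof}

\subsection{From a sample to the whole sphere}

Orient every sphere, and let $z=(z_\sigma)$ be the fundamental cycle of $X$. It is a $\{0,\pm1\}$-vector indexed by all $D$-sets. Write $\sigma\sim\tau$ if $\Delta=\sigma\cup\tau$ has $D+1$ elements, and let $\chi_{\sigma\tau}=[\Delta:\sigma][\Delta:\tau]$ be the product of the incidence signs. The equation $\partial z=0$ says that, for every $D$-set $\sigma$ and every $a\in\sigma$,
\begin{equation}\label{eq:ridge}
z_\sigma=\sum_{\tau\,:\,\tau\cap\sigma=\sigma-a}\chi_{\sigma\tau}z_\tau .
\end{equation}
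Summing over $a$ gives
\begin{equation}\label{eq:mean}
Dz_\sigma=\sum_{\tau\sim\sigma}\chi_{\sigma\tau}z_\tau ,
\end{equation}
a sum with at most $2j(\sigma)\le2D$ nonzero terms. So, for each fixed $X$, a $(\lambda/D)$-sample $R$ gives the unbiased estimate
\begin{equation}\label{eq:estimate}
\tilde z_\sigma=\frac1\lambda\sum_{\tau\sim\sigma,\ \tau\in R}\chi_{\sigma\tau}z_\tau
\end{equation}
of $z_\sigma$. Let $\dist$ denote Hamming distance.

\begin{lemma}\label{lem:round}
Let $1\le\lambda\le D$. From $R$ and $z|_R$ one can compute a vector $y$ with $\E\dist(y,z)\le CF/\lambda^3$.
\end{lemma}

\begin{proof}
For $\lambda\le8$ take $y=0$. Otherwise round $\tilde z$ to the nearest integer vector. Fix $X$ and $\sigma$, and let $\mu=2j(\sigma)\lambda/D$. If $\mu\ge1$, the sixth central moment of $\lambda\tilde z_\sigma$ is at most $C\mu^3$. So $y_\sigma\ne z_\sigma$ with probability at most $C\mu^3/\lambda^6$. If $\mu<1$ then $z_\sigma=0$, and an error requires $s=\lceil\lambda/2\rceil\ge5$ nonzero terms in \eqref{eq:estimate}. This has probability at most $\mu^s/s!\le C\mu^3/\lambda^6$. No error is possible if $j(\sigma)\le2$. Now sum over the $\sigma$ with $j(\sigma)\ge3$, using Lemma~\ref{lem:three}.
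\end{proof}

\begin{theorem}\label{thm:correct}
Let $y$ be a random vector with $\E\dist(y,z)\le\delta F$, where $0<\delta\le1$. Then $H(z\mid y)\le C(\delta^{1/4}+\kappa)u$.
\end{theorem}

\begin{proof}
Let $\lambda_i=2^i\delta^{-1/2}$. Take independent samples $R_i$ of rate $\min(1,\lambda_i/D)$, stopping at the first one of rate $1$. Put $y_0=y$, and compute $y_{i+1}$ from $z|_{R_i}$ by Lemma~\ref{lem:round}. Then $\E\dist(y_i,z)\le C_1F/\lambda_i^2$ for all $i$, with an absolute constant $C_1$. There are at most $2+\log D$ samples, so it suffices to show
\[
H(z|_{R_i}\mid y_i,R_i)\le C(\lambda_i^{-1/2}+\Lambda\epsilon_0\log D)u .
\]

We must give the positions in $R_i$ where $y_i$ is wrong, and two bits for each. Their expected number is at most $C_1u/\lambda_i$. Those in the support of $y_i$ lie in a known family of expected size at most $(1+C_1)\lambda_iu$, so \eqref{eq:subset} applies to them. The others form $Y\cap R_i$, where $Y$ is the set of facets on which $y_i$ vanishes. Split $R_i$ at random into $\lceil2C_1\rceil$ parts, and apply Lemma~\ref{lem:sample} to each part with $\epsilon=1/(2\lambda_i)$.
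\end{proof}

Taking $y=0$ and $\delta=1$ we get:

\begin{corollary}\label{cor:crude}
$H(X)\le C(1+\kappa)F/D$. In particular, the upper bounds in Theorem~\ref{t:order} hold.
\end{corollary}

\begin{corollary}\label{cor:total}
$\log s(n)=\Theta(\varphi^nn^{-3/2})$.
\end{corollary}

\begin{proof}
By Stirling's formula $\max_dF_d(n)=\Theta(\varphi^n/\sqrt n)$, attained for $D\sim(1-1/\sqrt5)n$. For $n/2\le D\le2n/3$ apply Theorem~\ref{t:order}. For the other values of $D$ we have $F\le(\varphi-c)^n$, and the trivial bound $\log s_d(n)=O(nF)$ is enough.
\end{proof}

\section{One bit for every $d/2$ facets}\label{sec:sharp}

In this section $D\to\infty$ and $n/D\to\infty$. The notations $O(\cdot)$ and $o(\cdot)$ may depend on the small parameters that we fix, while $C$ remains absolute. For a $(D+1)$-set $\Delta$ let
\[
c_\Delta=\sum_{\sigma\subset\Delta}[\Delta:\sigma]z_\sigma .
\]
By \eqref{eq:ridge} all nonzero terms have the same sign, so $|c_\Delta|=|P(\Delta)|$. A bistellar flip on $\Delta$ changes $c_\Delta$ by $D+1$.

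\subsection{What a sparse sample sees}

A sample of rate $\epsilon/D$ usually contains no facet of $\Delta$. Still, it determines $c_\Delta$ approximately, up to a flip.

\begin{lemma}\label{lem:residue}
Fix $\epsilon,\zeta>0$ and let $R$ be an $(\epsilon/D)$-sample. From $R$ and $z|_R$ one can compute numbers $\theta_\Delta$ with $|\theta_\Delta|\le(D+1)/2$ and the following property. For every $X$ and $\Delta$, with probability $1-O(1/D)$ the difference $\theta_\Delta-c_\Delta$ is within $\zeta D/10$ of a multiple of $D+1$.
\end{lemma}

\begin{proof}
Let $t=\epsilon/D$ and $\xi=e^{2\pi i/(D+1)}$. For a $D$-set $\sigma\subset\Delta$, let $V_\sigma$ be the set of facets $\tau\sim\sigma$ not contained in $\Delta$, and put $e_{\sigma\tau}=-[\Delta:\sigma]\chi_{\sigma\tau}z_\tau$. In \eqref{eq:mean} the terms with $\tau\subset\Delta$ add up to $[\Delta:\sigma]c_\Delta-z_\sigma$. Hence
\[
c_\Delta\equiv\sum_{\tau\in V_\sigma}e_{\sigma\tau}\pmod{D+1}.
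\]
It follows that
\[
M_\sigma=\prod_{\tau\in V_\sigma\cap R}\Bigl(1+\frac{\xi^{e_{\sigma\tau}}-1}t\Bigr)
\]
has expectation $\xi^{c_\Delta}$. Each factor has modulus at most $1+2\pi/\epsilon$, and $|V_\sigma|\le2D$. So $\E|M_\sigma|^2=O(1)$.

For $\sigma\ne\sigma'$, the members of $V_\sigma\cap V_{\sigma'}$ contain $\sigma\cap\sigma'$, so there are at most two of them. Both $\E M_\sigma\overline{M_{\sigma'}}$ and $\E M_\sigma\,\E\overline{M_{\sigma'}}$ are products over $\tau$. The common members contribute factors $1+O(1/D)$ to both products. The other factors agree and have modulus one. So the covariance is $O(1/D)$, and the average of the $D+1$ variables $M_\sigma$ has variance $O(1/D)$. Let $2\pi\theta_\Delta/(D+1)$ be the argument of this average, and apply Chebyshev's inequality.
\end{proof}

\subsection{How flips overlap}

Fix a small $\beta>0$ and $0<\zeta\le\beta/100$. Call $\Delta$ a \emph{half-simplex} if $|P(\Delta)|\ge(\frac12-\zeta)D$. A vertex $a$ of a half-simplex $\Delta$ is \emph{shared} if $\Delta-a$ lies in a second half-simplex. A $D$-set $\sigma$ is \emph{heavy} if it is not a facet and $j(\sigma)>(\frac12+\zeta)D$.

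\begin{lemma}\label{lem:overlap}
In every sphere, all but at most $F/D^2$ half-simplices $\Delta$ have the following properties:
\begin{enumerate}
\item $|P(\Delta)|\le(\frac12+\frac\zeta4)D$, and $\Delta$ contains no heavy set.
\item One of $P(\Delta)$ and $\Delta\sm P(\Delta)$ has fewer than $\beta D$ shared vertices.
\end{enumerate}
\end{lemma}

\begin{proof}
We first count heavy sets. If $\sigma$ is heavy, let $M$ be the set of the $j=j(\sigma)$ vertices $a$ for which $\sigma-a$ is a ridge. Then $M$ is a minimal non-face of the link of $\sigma\sm M$, which is a homology $(j-1)$-sphere. Such a sphere has at most $n^2$ minimal non-faces of size $j$. Indeed, their number is the dimension of $\mathrm{Tor}_1$ of the face ring in degree $j$. The Koszul complex of an Artinian reduction bounds this by $nh_{j-1}$, and $h_{j-1}=h_1\le n$ by the Dehn--Sommerville relations. So there are at most $n^2N(\frac12-\zeta)$ heavy sets.

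Call a $(D+2)$-set \emph{closed} if it is the vertex set of the star of a face of size at most $(\frac12-\zeta)D$. Discard every $\Delta$ that has $|P(\Delta)|>(\frac12+\frac\zeta4)D$, or has at least $D-1$ vertices in common with a heavy set, or lies in a closed set. By \eqref{eq:determined} and \eqref{eq:small2} we discard at most $n^6N(\frac12-\frac\zeta5)\le F/D^2$ sets.

Let $\Delta$ be a remaining half-simplex, $P=P(\Delta)$ and $Q=\Delta\sm P$. Suppose that the sets $A\subseteq P$ and $B\subseteq Q$ of shared vertices both have size at least $\beta D$. For each shared vertex $a$ choose a second half-simplex $\Delta_a=\Delta-a+a'$. Then:
\begin{itemize}
\item For $a\in A$, the sets $P-a$ and $P(\Delta_a)-a'$ are different classes of the facet $\Delta-a$. So $P(\Delta_a)$ contains all but $3\zeta D$ elements of $Q$.
\item For $b\in B$, deleting any vertex of $P\cup P(\Delta_b)$ from $\Delta-b$ gives a ridge. Since $\Delta-b$ is not heavy, $P(\Delta_b)$ contains all but $2\zeta D$ elements of $P$.
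\end{itemize}
Hence at least half of the pairs $(a,b)\in A\times B$ have $b\in P(\Delta_a)$ and $a\in P(\Delta_b)$. For such a pair, the ridge $\Delta-a-b$ is completed to a facet by each of $b$, $a'$ and $b'$. So $a'=b'$. We conclude that there are a $(D+2)$-set $W\supset\Delta$ and a set $A'\subseteq A$ with $|A'|\ge\beta D/2$ such that $\Delta_a=W-a$ for all $a\in A'$.

Let $Q'$ be the set of $q\in Q$ such that $W-a-q\in X$ for at least half of the $a\in A'$. Then $|Q\sm Q'|\le6\zeta D$. If $W-a-q$ were not a facet for some $a\in A'$ and $q\in Q'$, it would contain at least $|Q|-3\zeta D+\beta D/4$ ridges. It would thus be heavy, and $\Delta$ would have been discarded. So the link of $\rho=W\sm(A'\cup Q')$ contains $\partial A'*\partial Q'$, and hence equals it. But
\[
|\rho|\le D+2-\beta D/2-(\tfrac12-7\zeta)D\le(\tfrac12-\zeta)D .
\]
So $W$ is closed, a contradiction.
\end{proof}

\subsection{The description}

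The following gives the upper bounds in Theorem~\ref{t:main}, since $\kappa\to0$ both for $\Lambda=\log D$ and for $\Lambda\le d^{1/4}$.

\begin{theorem}\label{thm:sharp}
If $D\to\infty$, $n/D\to\infty$ and $\kappa\to0$, then $H(X)\le(2+o(1))F/D$.
\end{theorem}

\begin{proof}
Fix a small $\epsilon>0$. We will choose $\eta_1,\eta_2,\gamma,\beta,\zeta$ in this order, each depending only on $\epsilon$ and the previous ones. All auxiliary random choices are independent of $X$, and we condition on them throughout. We reveal information about $X$ of entropy at most $(2+C\epsilon^{1/2})u$, and compute from it a vector $y$ with $\E\dist(y,z)\le C\epsilon F$. By Theorem~\ref{thm:correct} this is enough.

\smallskip
\emph{Step 1: likely facets.}
Reveal $z$ on two independent $(\epsilon/D)$-samples $R$ and $R'$. By Lemma~\ref{lem:sample} this costs at most $C\epsilon\log(1/\epsilon)u$. Let $p_\sigma$ be the probability that $\sigma\in X$, given $R$ and $z|_R$. The chain rule gives
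\[
H(z|_R\mid R)\ge\frac\epsilon D\sum_\sigma H(z_\sigma\mid z|_R,R)\ge\frac\epsilon D\,\E\sum_\sigma p_\sigma\log\frac1{p_\sigma}.
\]
So the family $\cC_i=\{\sigma:p_\sigma\ge\eta_i\}$ satisfies $\E|X\sm\cC_i|\le CF\log(1/\epsilon)/\log(1/\eta_i)$. Choose $\eta_1>\eta_2$ so that
\[
\E|X\sm\cC_1|\le\epsilon F,\qquad \E|X\sm\cC_2|\le\epsilon\eta_1F .
\]
We have $|\cC_i|\le F/\eta_i$. Also, every $(D-1)$-set lies in at most $2/\eta_i$ members of $\cC_i$, because it lies in at most two facets.

Put $\gamma=\epsilon^2\eta_1\eta_2$. Call a $(D+1)$-set \emph{big} if it contains more than $\gamma D+1$ members of $\cC_2$. Every $D$-set lies in at most $K=2/(\gamma\eta_2)$ big sets, and so there are at most $K^2u$ big sets.

\smallskip
\emph{Step 2: it suffices to know $c_\Delta$ for every big $\Delta$, with error at most $D/(10K)$.}
For $\sigma\in\cC_1$ write \eqref{eq:mean} as
\begin{equation}\label{eq:split}
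Dz_\sigma=\sum_{\Delta\supset\sigma\text{ big}}\bigl([\Delta:\sigma]c_\Delta-z_\sigma\bigr)+v_\sigma+r_\sigma .
\end{equation}
Here $v_\sigma$ and $r_\sigma$ collect the terms for which $\sigma\cup\tau$ is not big, with $\tau\in\cC_2$ and $\tau\notin\cC_2$ respectively. We have
\[
\E\sum_{\sigma\in\cC_1}|r_\sigma|\le\frac{2D}{\eta_1}\,\E|X\sm\cC_2|\le2\epsilon DF .
\]
So on average at most $20\epsilon F$ members of $\cC_1$ have $|r_\sigma|>D/10$.

We estimate $v_\sigma$ by replacing each $z_\tau$ in it with the estimate \eqref{eq:estimate} obtained from $R'$. For fixed $X$ and $R$ the result is unbiased. It has the form $\epsilon^{-1}\sum_{\pi\in X\cap R'}w_\pi$, where $|w_\pi|$ is at most the number of sets $\tau\sim\pi$ occurring in $v_\sigma$. Thus $\sum_\pi|w_\pi|\le4D^2/\eta_2$. Moreover:
\begin{itemize}
\item If $\pi=\sigma$ then $|w_\pi|\le2D/\eta_2$.
\item If $\pi\sim\sigma$, each such $\tau$ either contains $\sigma\cap\pi$ or lies in $\sigma\cup\pi$. In the second case $\sigma\cup\pi$ is not big. So $|w_\pi|\le2/\eta_2+\gamma D+1$.
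\item Otherwise $|w_\pi|\le4$.
\end{itemize}
The variance of the estimate is therefore at most
\[
\frac1{\epsilon D}\sum_\pi w_\pi^2\le\frac{C\gamma D^2}{\epsilon\eta_2}=C\epsilon\eta_1D^2 .
\]
So on average its error exceeds $D/10$ for at most $C\epsilon F$ members of $\cC_1$.

Given the approximate values of the $c_\Delta$, equation \eqref{eq:split} now yields $Dz_\sigma$ with error at most $3D/10+K<D/2$ for all the other $\sigma\in\cC_1$. We define $y$ by rounding on $\cC_1$, and set $y=0$ elsewhere. Then $\E\dist(y,z)\le C\epsilon F$.

\smallskip
\emph{Step 3: only signs are missing.}
Choose $\beta<\epsilon$ with $K^2\sqrt\beta\log(1/\beta)\le\epsilon$, and put $\zeta=\min(\beta/100,1/(10K))$. Compute the numbers $\theta_\Delta$ of Lemma~\ref{lem:residue} from $R'$. On average, $O(u/D)$ big sets are exceptions to Lemma~\ref{lem:residue} or to Lemma~\ref{lem:overlap}. Reveal these sets and their values $c_\Delta$. By \eqref{eq:subset} this costs $o(u)$.

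The other big sets have $|c_\Delta|\le(\frac12+\frac\zeta4)D$. If one of them has $|\theta_\Delta|\le(\frac12-\frac\zeta2)D$, it follows that $|c_\Delta-\theta_\Delta|\le\zeta D/10$. Let $\cH$ be the family of the remaining ones. It is known at this point. Its members are half-simplices, and for them $|c_\Delta|$ is within $\zeta D$ of $D/2$. So we need only the signs of $c_\Delta$ for $\Delta\in\cH$.

\smallskip
\emph{Step 4: the signs.}
A $D$-set $\sigma$ lies in at most two members of $\cH$. For a facet this holds because classes are disjoint. For a non-facet contained in a member of $\cH$ it holds because $\sum_{\Delta\supset\sigma}|P(\Delta)|=2j(\sigma)$ and $\sigma$ is not heavy.

Join $\Delta,\Delta'\in\cH$ by an edge if $\sigma=\Delta\cap\Delta'$ is a $D$-set. Call the edge \emph{full} if $\sigma\in X$, and \emph{empty} otherwise. For a full edge, both $[\Delta:\sigma]c_\Delta$ and $[\Delta':\sigma]c_{\Delta'}$ have the sign of $z_\sigma$. For an empty edge there is a vertex $a\in P(\Delta)\cap P(\Delta')$, since $\sigma$ is not heavy. Equation \eqref{eq:ridge} then shows that the two numbers have opposite signs. So the kind of an edge and the sign at one end determine the sign at the other end.

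A member of $\cH$ of degree less than $\sqrt\beta D$ contains at least $(\frac12-2\sqrt\beta)D$ facets that lie in no other member. Hence there are at most $(2+C\sqrt\beta)u$ such members. Reveal their signs, at one bit each.

By Lemma~\ref{lem:overlap}(2), each $\Delta\in\cH$ can be given a \emph{type}, full or empty, such that fewer than $\beta D$ of its edges are of the other kind. Select each member of $\cH$ with probability $D^{-1/2}$, and reveal the signs and types of the selected ones. This costs $o(u)$. A member of degree at least $\sqrt\beta D$ is joined to a selected member with probability $1-o(1)$. Pick one such edge at random, assume that its kind is the type of the selected end, and guess the sign accordingly.

By symmetry, the chosen edge is uniform among all edges of that member. In total, there are at most $\beta D|\cH|$ pairs of an edge and an end whose type differs from the kind of the edge. So the expected number of wrong or missing guesses is at most $(\sqrt\beta+o(1))K^2u$. By \eqref{eq:subset} and the choice of $\beta$, correcting them costs at most $C\epsilon u$. All signs are now known, and the total cost is at most $(2+C\epsilon^{1/2})u$.
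\end{proof}

\end{document}
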